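\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ord}{\operatorname{ord}}

\title[Biharmonic spheres and tori in $\Sph^4$]{Biharmonic spheres and tori\\ in the four-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
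We show that every proper biharmonic immersion of a closed surface with non-negative Euler characteristic into the unit sphere $\Sph^4$ is a minimal immersion into a hypersphere of radius $1/\sqrt2$. No condition is placed on the mean curvature, the normal bundle or the induced metric. Hence, up to congruence, $\Sph^4$ contains exactly one proper biharmonic immersed two-sphere and exactly one proper biharmonic embedded torus. We obtain the same classification, locally, for surfaces invariant under an arbitrary one-parameter group of isometries. The proof continues the surface to complex values of its isothermal coordinates. Using a holomorphic quadratic differential carried by every biharmonic surface in a sphere, we prove that the continuation has no non-characteristic singularities unless the mean curvature is constant.
\end{abstract}
\maketitle

\section{Introduction}

The tension field $\tau(\varphi)=\tr\nabla d\varphi$ of a map between Riemannian manifolds vanishes exactly when the map is harmonic. The critical points of its squared $L^2$ norm,
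\[
 E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_g,
\]
are the \emph{biharmonic} maps, whose equation was derived by Jiang \cite{Jiang}. An immersion is biharmonic if it is a biharmonic map for the induced metric, and \emph{proper biharmonic} if in addition it is not minimal.

Write $\Sph^m(2)$ for a sphere of curvature $2$, hence of radius $1/\sqrt2$. Minimal surfaces of $\Sph^3(2)\subset\Sph^4$ are proper biharmonic in $\Sph^4$ \cite{CMO}. In 2009, Balmu\c s and Oniciuc \cite{BO} asked whether $\Sph^4$ contains any other proper biharmonic surface. That it does not is \cite[Conjecture~2]{AMOS1}. By \cite[Theorem~3.1]{BO}, a proper biharmonic surface in $\Sph^4$ with constant mean curvature (CMC) lies minimally in some $\Sph^3(2)$. The problem is therefore to prove that $|H|$ is constant, as predicted in \cite{BMO}.

So far this has been done under pointwise hypotheses on the extrinsic geometry. It is known for pseudo-umbilical surfaces \cite{BMO}, for surfaces with parallel normalized mean curvature vector \cite{NOTY}, and for Wintgen ideal surfaces \cite{Maeta}. The closest result to ours, and the starting point of this paper, is due to Andronic, Montaldo, Oniciuc and Sanna \cite{AMOS2}. They settled the case of flat normal bundle by combining a reduction of Fu, Hong and Yang \cite{FHY} with a computer elimination. To our knowledge the question has remained open even for immersed two-spheres. Hopf's classical argument is not directly available, since the differential $\ip{\varphi_{zz}}{H}\,dz^2$ of a biharmonic surface is holomorphic only if the surface is already CMC \cite{LO}.

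Our main result needs only a topological hypothesis.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected surface with $\chi(M)\geq0$, and let $\varphi\colon M\to\Sph^4$ be a proper biharmonic immersion. Then $\varphi$ is a minimal immersion into a small hypersphere $\Sph^3(2)$.
\end{theorem}

Minimal two-spheres in a round three-sphere are totally geodesic \cite{Almgren}, and embedded minimal tori are Clifford tori \cite{Brendle}. This gives the following uniqueness statement.

\begin{corollary}
Up to isometries of $\Sph^4$, the only proper biharmonic immersed two-sphere is the equator $\Sph^2(2)$ of $\Sph^3(2)$, and the only proper biharmonic embedded torus is the Clifford torus of $\Sph^3(2)$. The projective plane has no proper biharmonic immersion into $\Sph^4$.
\end{corollary}

The method also gives a local result.

\begin{theorem}\label{thm:invariant}
Let $\varphi\colon M^2\to\Sph^4$ be a connected proper biharmonic surface. Suppose that a Killing field of $\Sph^4$ is tangent to $M$ and does not vanish identically on $M$. Then $\varphi$ is a minimal immersion into a small hypersphere $\Sph^3(2)$.
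\end{theorem}

This allows simultaneous rotations in two planes, for which the normal bundle need not be flat. The case of a rotation in one plane is the one decided by computer in \cite{AMOS2}. We do not prove the whole conjecture: it remains open for closed surfaces with $\chi<0$, and for local surfaces without symmetry.

In an isothermal coordinate $z$, the position vector $X$ and the mean curvature vector $H$ are real analytic. Replacing $\bar z$ by an independent variable $w$, we get a holomorphic solution of the system \eqref{eq:constraints}--\eqref{eq:system} below. We shall see that
\[
 Q=\ip{X_z+H_z}{X_z+H_z}
\]
depends only on $z$. Thus $Q\,dz^2$ is a holomorphic quadratic differential, whether or not $|H|$ is constant. It vanishes on a sphere and is constant on a torus. Let $\bar Q$ be the corresponding expression with $w$ in place of $z$. Both theorems rest on the following one.

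\begin{theorem}\label{thm:extension}
Let $(X,H)$ be a holomorphic solution of \eqref{eq:constraints}--\eqref{eq:system} on a ball $\BB\subset\CC^2$, with $\ip HH$ non-constant. Suppose that $Q$ and $\bar Q$ are constants, both zero or both non-zero. If the complex tangent line of $\partial\BB$ at a point $\mathrm p_0$ is not parallel to a coordinate axis, then $(X,H)$ extends holomorphically to a neighbourhood of $\mathrm p_0$.
\end{theorem}

The proof has four steps.

\emph{Comparison of sizes.} A sequence of rescaled solutions, evaluated at generic points, defines a solution in a valued differential field. There the structure equations become inequalities, which leave few ways for the solution to become large.

\emph{A system of ODEs.} At a non-characteristic boundary point the leading terms depend on a single variable. We show that their mean curvature is constant.

\emph{Exclusion of the singularity.} It follows that, at a singular point, the conformal factor has a double pole to leading order and $\ip HH$ tends to $0$ or $1$. In either case the lower order terms are incompatible with the biharmonic equation.

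\emph{A Liouville theorem.} If the surface were not CMC, it would thus extend to $\mathbb P^1\times\mathbb P^1$ or to $\CC^2$. The first is impossible by compactness, the second by a growth estimate.

The third step is in the spirit of the Painlev\'e test \cite{WTC}. The passage to valued fields uses the idea of Nevanlinna's lemma on the logarithmic derivative \cite{Hayman}. Continuing a solution until it contradicts the equations is also the strategy of \cite{FHY}, where it is applied to real ODEs. No computer algebra is used here.

Section~\ref{sec:prelim} contains the complexified equations. Sections~\ref{sec:sizes} and \ref{sec:ODE} are algebraic and carry out the first two steps. Theorem~\ref{thm:extension} is proved in Section~\ref{sec:extension}, and Theorems~\ref{thm:main} and \ref{thm:invariant} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We extend the inner product of $\R^5$ bilinearly to $\CC^5$. \emph{A bar over a geometric quantity means that $z$ and $w$ are interchanged in its definition.} Every equation has a barred version, which we use freely.

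\subsection{The complexified biharmonic equation}
A surface $X\colon M\to\Sph^4\subset\R^5$ is biharmonic when $\tr\nabla^2H+2H=0$ in $X^*T\Sph^4$. Write the metric as $2\lambda\,dz\,d\bar z$ and put $w=\bar z$. With $\lambda=\ip{X_z}{X_w}$ and $h=\ip HH$, we get
\begin{gather}
 \ip XX=1,\qquad \ip XH=\ip{dX}H=\ip{X_z}{X_z}=\ip{X_w}{X_w}=0,\label{eq:constraints}\\
 X_{zw}=\lambda(H-X),\qquad H_{zw}=\lambda(hX-H).\label{eq:system}
\end{gather}
This is an analytic semilinear elliptic system, so $\Psi=(X,H)$ is real analytic \cite{Morrey}. From now on $z,w$ are independent complex variables. We also use $s=z+w$ and $t=(z-w)/2$, so that $\partial_t=\partial_z-\partial_w$. Put
\[
 F=\lambda h,\quad q=\ip{X_{zz}}H,\quad S=\ip{X_{zz}}{H_z},\quad P=\ip{X_{zz}}{X_{zz}},\quad \Xi=X_z+H_z .
\]
Adding the two equations \eqref{eq:system} gives
\begin{equation}\label{eq:Xi}
 \Xi_w=(F-\lambda)X=-\ip{\Xi}{X_w}X .
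\end{equation}
Since $\Xi\perp X$, the function $Q=\ip\Xi\Xi=\ip{H_z}{H_z}-2q$ satisfies $Q_w=0$. Differentiating in the same way,
\begin{equation}\label{eq:transport}
 q_w=-\tfrac12\lambda h_z,\qquad S_w=\tfrac12\lambda_zh_z+\lambda(Q+2q),\qquad P_w=2\lambda_zq+2\lambda S .
\end{equation}
Passing to the solution $\Psi(\ell z,\ell w)$ multiplies a quantity of \emph{weight} $j$ by $\ell^j$. The weights of $h$; $\lambda,F,q,Q$; $S$; $P$ are $0$; $2$; $3$; $4$.

\subsection{The adapted frame}
Suppose $\lambda h\neq0$. Put $\rho=\sqrt\lambda$, $f=\rho\sqrt h$, $Y=X_z/\rho$ and $E_3=H/\sqrt h$. Let $E_4$ be a unit normal orthogonal to $E_3$, and define
\[
 g=\frac{\rho_z}\rho,\quad p=\frac{h_z}{2h},\quad \omega=\ip{\partial_zE_3}{E_4},\quad Y_z=gY+aE_3+bE_4 .
\]
Then $F=f^2$, $q=fa$, $P=\lambda(a^2+b^2)$, $g_w=\bar g_z$, $p_w=\bar p_z$, and
\[
 \bar Y_z=-g\bar Y+fE_3-\rho X,\quad \partial_zE_3=-fY-a\bar Y+\omega E_4,\quad \partial_zE_4=-b\bar Y-\omega E_3 .
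\]
We abbreviate $A=a\bar a$, $B=b\bar b$, $\Omega=\omega\bar\omega$ and $\alpha=a/f$. The Gauss and Codazzi equations are
\begin{gather}
 -2g_w=\lambda+F-A-B,\label{eq:G}\\
 a_w+\bar ga-b\bar\omega=fp,\qquad b_w+\bar gb=f\omega-a\bar\omega .\label{eq:Cod}
\end{gather}
The components of the second equation in \eqref{eq:system} are
\begin{gather}
 a\bar p+b\bar\omega+2fp=0,\qquad q_w=-Fp,\label{eq:C}\\
 p_w+p\bar p=\Omega+A+F-\lambda,\label{eq:P}\\
 \omega_w+\bar p\omega+p\bar\omega=a\bar b .\label{eq:W}
\end{gather}
Moreover $\Xi=\sqrt h\,(pE_3+\omega E_4)+\rho(1-h)Y-(q/\rho)\bar Y$, so that
\begin{equation}\label{eq:Q}
 Q=h(p^2+\omega^2)+2(h-1)q .
\end{equation}
Let $\K$ be the matrix of $\partial_t$ in the frame $X,Y,\bar Y,E_3,E_4$:
\begin{equation}\label{eq:K}
\begin{aligned}
 \K X&=\rho(Y-\bar Y),\\
 \K Y&=(g+\bar g)Y+(a-f)E_3+bE_4+\rho X,\\
 \K\bar Y&=-(g+\bar g)\bar Y-(\bar a-f)E_3-\bar bE_4-\rho X,\\
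 \K E_3&=(\bar a-f)Y-(a-f)\bar Y+(\omega-\bar\omega)E_4,\\
 \K E_4&=\bar bY-b\bar Y-(\omega-\bar\omega)E_3 .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:trace}
 \tfrac12\tr\K^2=(g+\bar g)^2+2(\lambda+F+A+B-q-\bar q)-(\omega-\bar\omega)^2 .
\end{equation}

\section{Solutions in valued fields}\label{sec:sizes}

Let $\KK\supset\Q$ be a field with commuting derivations $\partial_z,\partial_w$. Let $|\cdot|$ be a non-archimedean valuation on $\KK$, of any rank, written multiplicatively and trivial on $\Q$. We assume
\[
 |x_z|,\ |x_w|\leq|x|\qquad\text{for all }x\in\KK .
\]
We write $x=O(y)$, $x=o(y)$, $x\sim y$ for $|x|\leq|y|$, $|x|<|y|$, $x-y=o(y)$. An element is \emph{bounded}, \emph{small} or a \emph{unit} if $|x|\leq1$, $|x|<1$ or $|x|=1$. Vectors carry the maximum norm. An element or vector $x$ is \emph{slow} if $x_z,x_w=o(x)$.

A \emph{thin solution} is a pair $X,H\in\KK^5$ satisfying \eqref{eq:constraints}--\eqref{eq:system}, where $|Q|=|\bar Q|<1$ and $x_t=o(x)$ for all non-zero $x\in\KK$. Then $\partial_z,\partial_w$ induce the same derivation on the residue field, which we denote by a prime. If this derivation is zero, we call the solution \emph{frozen}.

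These conditions survive the adjunction of square roots. Indeed, the larger of $x\pm y\sqrt d$ has size $\max(|x|,|y\sqrt d|)$, so it satisfies the derivative bounds, and the other is $x^2-dy^2$ divided by it. The residue extension is algebraic, so a zero derivation stays zero. Hence the adapted frame is available whenever $\lambda h\ne0$.

\subsection{Large solutions}
In this subsection $\lambda h\neq0$, and we use only the scalar equations \eqref{eq:G}--\eqref{eq:Q}. The elements $g$ and $p$ are bounded, so
\begin{gather}
 |fp|\leq|a|,\quad |b\bar\omega|\leq|a|,\quad |f\omega-a\bar\omega|\leq|b|,\quad |a\bar b|\leq\max(|\omega|,|p\bar\omega|),\label{eq:ineq}\\
 \Omega+A=\lambda-F+O(1),\qquad A+B=\lambda+F+O(1).\label{eq:sums}
\end{gather}
In particular $|B\Omega|\leq|A|$. Hence \emph{if $\lambda$ and $F$ are bounded, so are $A,B,\Omega$}. If $|\omega|>1$, then $|\bar a\omega-f\bar\omega|\leq|\bar b|\leq|\bar a/\omega|$, and \eqref{eq:ineq} gives
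\begin{equation}\label{eq:bigomega}
 \bar a\omega=f\bar\omega(1+o(1)),\qquad |\bar p\omega|,\ |\bar ab|,\ |B\omega|\leq|\bar\omega| .
\end{equation}

\begin{proposition}\label{prop:large}
If $\lambda$ or $F$ is unbounded, one of the following holds.

\emph{a)} We have $p=\bar p=\omega=\bar\omega=0$. Either $a=\bar a=0$ and $F\sim\lambda\sim B/2$, or $b=\bar b=0$, $F=o(\lambda)$ and $A\sim\lambda$.

\emph{b)} We have $|F|>1$ and $|\lambda F|\leq1$. The elements $\xi=fb/\omega$, $\tau=F-q\bar\omega/\omega$ and their barred versions are bounded. Modulo $O(1/F)$,
\begin{equation}\label{eq:three}
 \alpha\bar\alpha\equiv\frac{\alpha\bar\omega}{\omega}\equiv1,\quad \frac\Omega F\equiv-2,\quad 2\xi\equiv2p+\alpha\bar p,\quad \frac{\alpha_z}\alpha\equiv2(g+\xi),\quad\frac{\alpha_w}\alpha\equiv-2(\bar g+\bar\xi).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $|\bar\omega|\leq|\omega|$.

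Suppose first that $|\omega|\leq1$. Then $|a\bar b|,|\bar ab|\leq|\omega|$, $A=\lambda-F+O(1)$ and $B=2F+O(1)$. So one of $A,B$ is unbounded and the other is small. If $B$ is unbounded, $|B\omega|\leq|\bar ab|\leq|\omega|$ gives $\omega=0$. Then $a,\bar a,p,\bar p$ vanish.

If $A$ is unbounded, then $F$ is bounded. Were $\omega\neq0$, the third inequality in \eqref{eq:ineq} and its barred version, multiplied by $\bar a$ and $a$, would give
\[
 |A\bar\omega|\leq\max(|\bar q|,|\bar p|)\,|\omega|,\qquad |A\omega|=|q\bar\omega| .
\]
Then $|A|^2\leq\max(|FA|,|q\bar p|)\leq|A|$, which is false. So $\omega=0$ and $b=\bar b=0$. Now \eqref{eq:C} is a linear system for $p,\bar p$ with determinant $4F-A\neq0$. This proves a).

Suppose now that $|\omega|>1$. By \eqref{eq:bigomega}, $B$ is bounded, so $A=\lambda+F+O(1)$ and $\Omega=-2F+O(1)$. We have $\bar\omega\neq0$, since otherwise $A=\Omega=0$. By \eqref{eq:bigomega}, $|b|\leq|\bar\omega/\bar a|=|\omega/f|$. Thus $\xi$ and $\tau=f(b_w+\bar gb)/\omega$ are bounded. Moreover $A=(F-\tau)(1+o(1))$, so $\lambda=o(F)+O(1)$ and $|F|>1$.

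It follows that $\alpha\bar\omega/\omega\equiv1$. By \eqref{eq:ineq}, $|a\bar b|\leq|\omega|$, so $\bar\xi,\bar\tau$ are bounded too. From $(F-\tau)(F-\bar\tau)=FA$ we get $F-A\equiv\tau+\bar\tau$. The remaining relations in \eqref{eq:three} are \eqref{eq:C} and its barred version. Since $(\omega/f)^2=-2\alpha(1+O(1/F))$, they yield
\[
 \tau\equiv\xi_w-\xi\bar\xi,\qquad B\equiv-2\xi\bar\xi,\qquad -2g_w\equiv\xi_w+\bar\xi_z ,
\]
the last one by equality of the mixed derivatives of $\log\alpha$. Therefore \eqref{eq:G} gives $\lambda=-2g_w-(F-A)+B\equiv0$.
\end{proof}

In case b), suppose also that $\alpha$ is a unit, that $Q,\bar Q$ are bounded, and that $x_t=o(x)$ for all $x\neq0$. By \eqref{eq:Q}, $2q+\omega^2=-p^2+o(1)$. By \eqref{eq:P},
\[
 \frac{\bar\omega}\omega(2q+\omega^2)+\frac\omega{\bar\omega}(2\bar q+\bar\omega^2)\equiv2(\Omega+A+F)\equiv2(p_w+p\bar p).
\]
Together with \eqref{eq:three}, this gives, in the residue field,
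\begin{equation}\label{eq:residue3}
 \alpha'=\frac p2(\alpha^2-1),\qquad p'=-p^2\frac{(1+\alpha)^2}{2\alpha},\qquad 2g=-p-p\frac{(1+\alpha)^2}{2\alpha}.
\end{equation}

\subsection{Thin solutions}

\begin{lemma}\label{lem:nil}
In a thin solution, any finite set of elements is annihilated by an operator $\partial_t^n+\sum_{j<n}c_j\partial_t^j$ with small $c_j$. Let $\K$ be the matrix of $\partial_t$ in any basis of $\KK^5$, and let $|\mu|\geq1$. If $\K/\mu$ is bounded, its residue matrix is nilpotent. If only the cyclic products $\K_{i_1i_2}\K_{i_2i_3}\cdots\K_{i_ji_1}/\mu^j$ are bounded, then $\tr(\K/\mu)^j$ is small for all $j\geq1$.
\end{lemma}

\begin{proof}
If $\Pi$ annihilates some of the elements and $y=\Pi x\neq0$ for the next one, replace $\Pi$ by $(\partial_t-y_t/y)\Pi$. The same construction works for $\mu^{-1}\partial_t$. Applied to the components of the basis vectors, it gives the second claim. For the third, rescale each basis vector by the largest product of entries of $\K/\mu$ along a path ending at its index, the empty path included. This makes $\K/\mu$ bounded, and changes it by a conjugation and a small diagonal matrix.
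\end{proof}

\begin{proposition}\label{prop:lambda}
In a thin solution $\lambda$ is bounded. In a frozen solution $\lambda$ is small.
\end{proposition}

\begin{proof}
Suppose not. Then $g,\bar g=o(\rho)$, and derivatives of bounded elements are $o(\lambda)$. Put $n=\max(|a|,|b|)$. We claim that, after interchanging $z$ and $w$ if necessary, $n\geq\bar n$ and
\begin{equation}\label{eq:flat}
\begin{gathered}
 n\bar n=|\lambda|,\qquad |a^2+b^2|=n^2,\qquad |\omega|^2,|\bar\omega|^2,|q|,|\bar q|<|\rho|n,\\
 F\sim\lambda\quad\text{or}\quad F=o(\lambda).
\end{gathered}
\end{equation}
This contradicts Lemma~\ref{lem:nil}. Indeed, if $n=|\rho|$, then \eqref{eq:G} and \eqref{eq:trace} give $\tr\K^2\sim8(\lambda+F)$. If $n>|\rho|$, choose $|\mu|^2=|\rho|n$ and replace $Y,\bar Y$ by $\rho Y/\mu$, $\mu\bar Y/\rho$. By \eqref{eq:K}, $\K/\mu$ becomes bounded, and the fourth power of its residue matrix has the non-zero eigenvalue $(\lambda+F)(a^2+b^2)/\mu^4$. It remains to prove the claim.

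\emph{The case $h=0$.} If $H\neq0$, it spans a null normal line, and $H_z+(q/\lambda)X_w$ is a multiple of $H$. Hence $Q=-2q$ and $q\bar q=\lambda\ip{H_z}{H_w}=0$. As $|Q|=|\bar Q|$, we get $q=\bar q=0$. The normal parts of $X_{zz}$ and $X_{ww}$ are then multiples of $H$, and the Gauss equation gives $-2g_w=\lambda$, which is impossible.

If $H=0$, use any orthonormal normal frame. Equations \eqref{eq:G}, \eqref{eq:Cod} and \eqref{eq:K} hold with $f=0$, and the Ricci equation is $\omega_w-\bar\omega_z=a\bar b-\bar ab$. Since $A+B\sim\lambda$, one of the products $\lambda(a\pm ib)(\bar a\mp i\bar b)$ is non-zero. Its logarithm has mixed derivative $\pm i(a\bar b-\bar ab)$, which is therefore $o(\lambda)$. The identity
\begin{equation}\label{eq:Lagrange}
 (a^2+b^2)(\bar a^2+\bar b^2)=(A+B)^2+(a\bar b-\bar ab)^2
\end{equation}
shows that we can rotate the frame to make $b=0$. Then $\bar b=o(\bar a)$, and \eqref{eq:Cod} gives $\bar\omega=0$, $\omega=o(1)$. So \eqref{eq:flat} holds.

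If $h\neq0$ and $|\lambda|>1$, the claim is Proposition~\ref{prop:large}~a). There remains a frozen solution with $h\neq0$ and $|\lambda|=1$. By the same proposition $F$ is bounded, and hence so are $A,B,\Omega$.

\emph{The case $|\omega|>1$.} By \eqref{eq:bigomega}, $B$ and $\bar p$ are small. So $A=\lambda+F+o(1)$ and $\Omega=-2F+o(1)$. If $F$ is a unit, then $q/\omega^2=A/\Omega+o(1)$, and \eqref{eq:Q} gives $\lambda Q/\omega^2\sim\lambda^2/F$, which is impossible. If $F$ is small, then $A$ is a unit. Hence $|a|=|\omega/(f\bar\omega)|>|\omega|^2$, $b=o(a)$ and $\bar b=o(\bar a)$, which gives \eqref{eq:flat}.

\emph{The case of bounded $\omega,\bar\omega$.} By \eqref{eq:W}, $a\bar b$ and $\bar ab$ both equal $\bar p\omega+p\bar\omega+o(1)$, so $n\bar n\leq1$. If $F$ is small, the right side of \eqref{eq:Lagrange} is a unit. This gives \eqref{eq:flat}, because for $n=\bar n=1$ equations \eqref{eq:Cod} force $\omega,\bar\omega$ to be small.

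If $F$ is a unit, then $p,\bar p,a\bar b,\bar ab$ are small. If $B$ is a unit too, then $a/b,\bar a/\bar b,\omega,\bar\omega$ are small by \eqref{eq:ineq}, and \eqref{eq:P} gives $F\sim\lambda$; again \eqref{eq:flat} holds. If $B$ is small, then $A=\lambda+F+o(1)$ and $\Omega\sim-2F$. By \eqref{eq:C} and $|\bar p|\leq|\bar a|$, $b$ is bounded, and so is $\bar b$. Now \eqref{eq:Cod} gives $a\bar\omega\sim f\omega$ and $\bar a\omega\sim f\bar\omega$. Hence $A\sim F$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:slow}
In a thin solution, suppose $|F|>1$ and $|\alpha|=1$. Then $\lambda F$ is small and $F,q,\bar q$ are slow. Consequently, in every thin solution the vector $\Phi=(F,q,\bar q)$ is bounded or slow.
\end{proposition}

\begin{proof}
We are in case b) of Proposition~\ref{prop:large}. Eliminating $E_4$ from the frame equations gives the exact relations
\begin{gather}
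 X_{zz}=(2g+\xi)X_z+\alpha\xi X_w+\alpha\lambda H+\frac\xi F\,\lambda(H_z-pH),\label{eq:L1}\\
 \lambda(H_w-\bar pH)=\frac{\bar\omega}\omega\bigl(\lambda(H_z-pH)+\bar\tau X_z\bigr)-\tau X_w .\notag
\end{gather}
Consider the span of the basis $X,X_z,X_w,\lambda H,\lambda H_z$ over the bounded elements. These relations, the $z$-derivative of the second one, and \eqref{eq:system} show that it is stable under $\partial_z$ and $\partial_w$. Its reduction modulo small elements is a five-dimensional space on which $\partial_t$ is linear and nilpotent. We work in this space and put $m=\lambda F$. Equation \eqref{eq:system} becomes
\begin{equation}\label{eq:fourth}
 \lambda H=X_{zw},\qquad(\partial_z-2g)(\partial_w-2g)X_{zw}=mX .
\end{equation}
By \eqref{eq:L1} and \eqref{eq:three}, $N=X_z-\alpha X_w$ satisfies $N_z=(2g+\xi)N$ and $N_w=-\bar\xi N$.

Suppose that the residue of $\alpha$ is not $1$. Put $\phi=\alpha/(\alpha-1)$ and $X_j=\partial_t^jX$. Modulo $N$ we have $\partial_zX_j=\phi X_{j+1}$ and $\partial_wX_j=(\phi-1)X_{j+1}$. So $X_0,\dots,X_3$ is a basis of the quotient, $X_4=0$, and $X_{zw}=\phi'X_1+(\phi^2-\phi)X_2$. The coefficient of $X_0$ in \eqref{eq:fourth} gives $m=0$. With $Dy=y'-2gy$, the coefficient of $X_2$ gives
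\[
 D^2(\phi^2-\phi)+(2\phi-1)D\phi'+(\phi')^2=0 .
\]
By \eqref{eq:residue3}, $\phi'=-p(2\phi-1)/2$, $D\phi'=0$ and $D(\phi^2-\phi)=p(\phi^2-\phi)$. The left side is then $-p^2/4$, so $p=0$.

Suppose that $\alpha=1$. Then $g=-3p/2$, $p'=-2p^2$, $N=X_t$ and $N_z=N_w=gN$. Applying $\partial_t$ to \eqref{eq:fourth}, we find
\begin{equation}\label{eq:945}
 m=(\partial_s-g)^2(g'+g^2)=\tfrac{945}{16}\,p^4 .
\end{equation}
This gives $m'=-8pm$, whereas $m=\lambda^2h$ gives $m'=-4pm$. So again $p=m=0$.

In both cases $g=\alpha'=0$, which proves the first claim. If $|\Phi|>|F|$, then $\Phi$ is slow because $|q_w|,|\bar q_z|\leq|F|$. If $|\Phi|=|F|>1$, then $|\alpha|=1$ and the first claim applies.
\end{proof}

\begin{lemma}\label{lem:frozen}
Consider a frozen solution.

\emph{a)} If $F$ is bounded or slow, then $\Psi$ is slow.

\emph{b)} If $h\neq0$ and $\lambda,F,q,\bar q,P,\bar P$ are small, then $h$ is slow.
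\end{lemma}

\begin{proof}
Units are slow, so the residue of $x_s/x$ depends only on $|x|$. Hence, for a non-zero vector $V$, there is a bounded $\kappa$ such that each derivative of $V$ of order $j$ in $z,w$ equals $\kappa^jV+o(V)$.

a) Suppose that $\Psi$ is not slow. Since $\lambda$ is small, \eqref{eq:system} forces $|X|<|H|=|FX|$. So $F$ is unbounded and slow, and $X$ is not slow. Then $|X|=|\lambda H|$, so $\lambda F$ is a unit and $\lambda$ is slow. By Proposition~\ref{prop:slow}, $|\alpha|\neq1$, and we may assume that $\alpha$ is small. Now $g$ and $\xi$ are small, and \eqref{eq:L1} gives $X_{zz}=o(X)$, a contradiction.

b) If $\lambda=0$, then $\partial_z^jh_{zw}=2\ip{\partial_t^jH_z}{H_w}$, and the claim follows by applying Lemma~\ref{lem:nil} to the components of $H_z$. Let $\lambda\neq0$ and suppose that $p\sim\bar p$ is a unit. By \eqref{eq:bigomega}, $\omega$ and $\bar\omega$ are bounded. In the residue field,
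\[
 A+B=0,\qquad a\bar b=\bar ab=p(\omega+\bar\omega),\qquad p^2=\Omega+A .
\]
If $A$ is small, these give $\bar\omega\sim-\omega$, with $\omega$ a unit. Whether $A$ is small or not, \eqref{eq:ineq} now gives $b=O(a)$ and $\bar b=O(\bar a)$.

Write $\K$ in the basis $X,Y,\bar Y,E_3\pm iE_4$. Up to constant factors, its cycles without diagonal entries are products of $\lambda$, $(a-f\pm ib)(\bar a-f\mp i\bar b)$, $\lambda((a-f)^2+b^2)$ and $\lambda((\bar a-f)^2+\bar b^2)$. All of these are small. By Lemma~\ref{lem:nil}, the diagonal entries $\pm(g+\bar g)$ and $\pm i(\omega-\bar\omega)$ are small. So $A$ is a unit. From $q\bar q=FA$ we get $|q|,|\bar q|>|F|$. Thus $q$, $\bar q$ and $F$ are slow. As $\lambda$ is slow, so is $h$, a contradiction.
\end{proof}

\section{A system of ODEs}\label{sec:ODE}

Let $\iota=\pm1$. Put $\partial_z=\partial_w$, $\bar a=a$, $\bar b=\iota b$, $\bar\omega=\iota\omega$ and $Q=0$ in the structure equations. With $\lambda=\rho^2$ and $F=f^2$, we obtain
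\begin{equation}\label{eq:ODE}
\begin{gathered}
 \rho'=g\rho,\quad f'=(g+p)f,\quad a'=-(g+p)a-fp,\quad b'=-gb+(f-\iota a)\omega,\\
 \omega'=-(1+\iota)p\omega+\iota ab,\quad p'=-p^2+\iota\omega^2+a^2+F-\lambda,\quad 2g'=a^2+\iota b^2-\lambda-F,
\end{gathered}
\end{equation}
\begin{equation}\label{eq:ODEc}
 (a+2f)p+\iota b\omega=0,\qquad f(p^2+\omega^2)=2(\lambda-F)a .
\end{equation}
If $\K$ is nilpotent, then also
\begin{gather}
 2g^2+\lambda+(a-f)^2+\iota b^2=(1-\iota)\omega^2,\label{eq:N1}\\
 (b^2+2\omega^2)^2=2\bigl((a-f)\omega+gb\bigr)^2\quad\text{if }\iota=-1.\label{eq:N2}
\end{gather}
The first equation is $\tr\K^2=0$. For $\iota=-1$, $\K^2$ preserves the span of $Y-\bar Y$ and $E_4$, and the second equation says that its determinant there is zero.

\begin{proposition}\label{prop:ODE}
A solution of \eqref{eq:ODE}--\eqref{eq:N2} with $f\neq0$, in a differential field containing $\Q(i)$, has $p=0$. The value $\rho=0$ is allowed.
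\end{proposition}

\begin{proof}
Give degree one to $\rho,f,a,b,\omega,p,g$. We first record some consequences for $\iota=1$. Put $y=g^2$ and $J=-2Fgp$. By \eqref{eq:N1}, $g'=q-F-\lambda-y$. Differentiating the first equation of \eqref{eq:ODEc} gives
\begin{equation}\label{eq:J}
 J=2q^2-3qF+F^2-qy+\lambda(2q-F).
\end{equation}
Using \eqref{eq:J}, two differentiations of $g'+g^2+\lambda=q-F$ give
\begin{equation}\label{eq:rho}
 \bigl((\partial_s-g)^2+\lambda\bigr)(g'+g^2+\lambda)=\lambda F .
\end{equation}
The derivation $\dot x=-g(x'-(\deg x)gx)$ satisfies $\dot\lambda=0$, $\dot F=J$, $\dot q=2yq-J/2$, $\dot y=2y(2y+\lambda+F-q)$ and
\[
 \dot J=J(3y+\lambda+F-q)+2y\bigl((q-F)^2+\lambda(2q-F)\bigr).
\]
Applying it to \eqref{eq:J}, we obtain
\begin{equation}\label{eq:cubic}
 J(5F-8q-5y-6\lambda)+4y\bigl(4q^2-2Fq-3qy-F^2+\lambda(F-q)\bigr)=0 .
\end{equation}

\emph{Step 1. There is no valuation with $|x'|\leq|x|$ for which $|\lambda|<|F|<1$ and the largest of the seven variables is a unit.}

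Suppose there is one. Then $p^2+\omega^2=-2q(1+o(1))$ is small, and $|a|\geq|fp|$.

Let $p$ be small. Then $\omega$ and $a$ are small, $b^2\sim-2\iota g^2$ is a unit, and $g'\sim-g^2$. The equation for $\omega'$ and \eqref{eq:ODEc} give $|a|\leq|\omega|\leq|p|\max(|a|,|f|)$. Hence $|a|=|fp|$. The equation for $p'$ shows that $p\neq0$. So $p^2\sim-2q$, $|p|=|F|$, $p'\sim F$ and $\omega\sim-2\iota fp/b$. For the residue $\pi$ of $gp/F$, the equation for $\omega'$ becomes $\iota\pi^2+4\pi+2=0$. Thus $\pi$ is constant. But $\pi'=g(1-3\pi)$, and $1/3$ is not a root.

Let $p$ be a unit and $\iota=1$. Squaring the first equation of \eqref{eq:ODEc} and using \eqref{eq:N1} gives
\[
 p^2(6q+3F-\lambda-2y)=2(\lambda-F)\alpha b^2 .
\]
Since $F=O(q)$, we get $y=O(q)$ and $|Fg|=|J|\leq|q|^2$. If $a$ is a unit, then $J=o(q^2)$ and $F=o(q)$, so $y\sim2q$. If $a$ is small, so is $b$, and $2y=6q+3F+o(q)$. Then either $F=o(q)$, or $g=O(F)$ and $y=o(q)$. So the residue of $(y/q,F/q)$ is $(2,0)$, $(3,0)$ or $(0,-2)$. The left side of \eqref{eq:cubic}, divided by $q^3$, has residue $-16$, $-37$ or $-216$, a contradiction.

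Let $p$ be a unit and $\iota=-1$. Choose $i$ so that $\omega=ip$ and $b=-ia$ in the residue field. There \eqref{eq:N1} gives $a^2=-g^2-p^2$, and \eqref{eq:N2} becomes $(p-g)^4=0$. Hence $g\sim p$, $a^2\sim-2p^2$ and $p+i\omega\sim-fa/p$. Put $\beta=(a-ib)/f$. The first equation of \eqref{eq:ODEc} reads
\[
 f\beta(p-i\omega)+(a+ib)(p+i\omega)=-4fp,
\]
so $\beta\sim-4$. But \eqref{eq:ODE} gives $\beta'+(2g+p+i\omega)\beta=p-i\omega$, whose residue is $-8p=2p$.

\emph{Step 2. The case $\rho=0$.}

For any solution, let $\mathcal R$ be the normalization of the graded domain over $\Q(i)$ defined by the homogeneous relations among the seven variables. We use two theorems of Seidenberg \cite{S1,S2} on finitely generated algebras in characteristic zero. A derivation of such a domain preserves its normalization, and it preserves the minimal primes of any ideal which it preserves. So a minimal prime $\mathfrak q$ of $(f)$ or of $(\rho)\neq0$ defines a discrete valuation with $|x'|\leq|x|$. If $\dim\mathcal R\geq2$, some variable is a unit for it.

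If $\rho=0$, Step~1 applied to a minimal prime of $(f)$ shows that $\dim\mathcal R=1$. All ratios of variables are then constant. Suppose $p\neq0$. The equation for $a'$ gives $2(g+p)\alpha=-p$. By homogeneity we may take $g+p=-1$ in the resulting algebraic equations, so that $p=2\alpha$ and $\omega^2=-2\alpha(2\alpha+F)$. The equation for $p'$ becomes
\[
 F(\alpha-\iota)^2=4(1+\iota)\alpha^2-2\alpha ,
\]
so $\alpha\neq\iota$. The equation for $b'$, multiplied by $\omega$, becomes $(\alpha+2)\bigl((1-\iota)\alpha-\iota\bigr)=0$. If $\alpha=-2$, then $F=4$, $\omega=b=0$ and $g=3$. Otherwise $\iota=-1$, $\alpha=-1/2$, $F=4$, $b^2=3$ and $g=0$. Both contradict $-2g=a^2+\iota b^2-F$. Hence $p=0$. It then follows that $a=\iota f$, $\omega^2=-2\iota F$ and $b=g=0$.

\emph{Step 3. The case $\rho\neq0$.}

Suppose $p\neq0$. Then $h=F/\lambda$ is non-constant of degree zero, so it has a pole along a minimal prime $\mathfrak q$ of $(\rho)$. By Step~1, $f\notin\mathfrak q$. By Step~2, $\dim\mathcal R/\mathfrak q=1$, and $p/f$ and $\alpha-\iota$ vanish along $\mathfrak q$. So the fractions of degree zero form a function field of one variable.

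For $x$ in this field, $x'=2ph\,dx/dh$ and $|h\,dx/dh|\leq|x|$. Extend the valuation from this field to all fractions by the Gauss extension with $|p|=1$. The equation $\alpha'+2(g+p)\alpha=-p$ shows that $g$ is bounded. Hence $p'/p$ is bounded, and $|x'|\leq|x|$ for all $x$. Now $|F|>1$, so \eqref{eq:three} and \eqref{eq:residue3} apply. For $\iota=1$, \eqref{eq:rho} reduces to \eqref{eq:945}, which forces $p$ to be small. For $\iota=-1$, we have $g\sim-p/2$ and $b^2\sim p^2/2$, and
\[
 (a-f)^2-2\omega^2=(a+f)^2+2p^2-4\lambda\alpha\sim2p^2 .
\]
Then \eqref{eq:N1} says that $2p^2$ is small. Both cases contradict $|p|=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:extension}}\label{sec:extension}

In this section and the next, $\|\cdot\|$ denotes the ordinary norm of the values of a function. For geometric quantities, $|\cdot|$ still denotes a valuation.

\subsection{Limits of sequences of solutions}
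Consider numbers $R_\nu\to\infty$, $T_\nu\geq\log R_\nu$, $T'_\nu\geq R_\nu T_\nu$, and the polydiscs $\Delta_\nu=\{|s|<T_\nu,\ |t|<T'_\nu\}$. Let $\Psi_\nu$ be holomorphic solutions on $3\Delta_\nu$ with $\log\|\Psi_\nu\|\leq CT_\nu$. Assume that $Q_\nu,\bar Q_\nu$ are constants of comparable modulus, at most $1/R_\nu$. We often omit $\nu$.

A sequence of subsets of $\Delta_\nu$ is \emph{large} if its relative measure is at least $R^{-o(1)}$, and \emph{negligible} if it is $O(R^{-\eps})$ for some $\eps>0$. Let $\mathcal A$ be the ring of polynomials over $\Q$ in the components of $\Psi$ and their derivatives. Fix a non-principal ultrafilter on the indices.

\begin{lemma}\label{lem:limit}
In any large sequence of sets, and eventually outside each of countably many given negligible ones, there are points $\mathrm p_\nu$ with the following property. Evaluate at $\mathrm p_\nu$, and read inequalities along the ultrafilter. The $x\in\mathcal A$ with $\log\|x\|\leq-TR^\eps$ for some $\eps>0$ form a prime differential ideal. On the fraction field of the quotient, the rule
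\[
 |x|\leq|y|\iff\|x\|\leq R^\eps\|y\|\text{ for every }\eps>0
\]
for non-zero $x,y$ defines a valuation, and $\Psi$ is a thin solution there. It is frozen if $T\geq R$.
\end{lemma}

We call this solution a \emph{limit} of the sequence.

\begin{proof}
For $x\in\mathcal A$ and rational $\eps>0$, put $L=TR^\eps$ and $u=\log(\|x\|^2+e^{-2L})$. By Cauchy's estimates, $u$ is a plurisubharmonic function of modulus at most $CL$ on $2\Delta$. Rescale a coordinate disc of $\Delta$ to the unit disc. There the $L^2$ norm of $\nabla u$ and the mass of its Laplacian are at most $CL$. So is the weak $L^1$ norm of its second derivatives, by the Calder\'on--Zygmund inequality. Since $\|x_s\|^2/(\|x\|^2+e^{-2L})=\|u_s\|^2+u_{s\bar s}$, and likewise for $t$, we have
\[
 \|x_s\|,\ R\|x_t\|\leq R^{2\eps}(\|x\|+e^{-L}),\qquad\|u_{ss}\|\leq R^{2\eps}/T
\]
outside a negligible set. Choose $\mathrm p_\nu$ diagonally, so that each of these countably many conditions holds eventually. All assertions but the last follow.

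If $T\geq R$, the second estimate shows that $(x_s/x)_s$ is small for every $x\neq0$. Applying this to units $x$ and $x+j$, with $j$ a non-zero integer, we find that $x_s$ is small.
\end{proof}

We shall use two consequences.

\smallskip\noindent(L1) Suppose $T=R^{o(1)}$, and let $x\in\mathcal A$ satisfy $\|x\|\geq e^{-CT}$ at the centres. Then there is a limit taken at points where $\|x\|$ is at least half its value at the centre. Indeed, by the submean inequality these points have relative measure at least $c/T$.

\smallskip\noindent(L2) Let $\Theta$ be a vector with entries in $\mathcal A$, and let $u=\log\max(\|\Theta\|,c_\nu)$ with $e^{-CT}\leq c_\nu\leq e^{CT}$. Suppose that $\Theta$ is slow in every limit of a subsequence taken at points where $\|\Theta\|>c_\nu$, outside a fixed negligible set. Then the mean of $\|u_s\|$ over $\Delta$ is $O(R^{-\eps})$ for some $\eps>0$. Otherwise, as the mean of $\|u_s\|^2$ is bounded, we would have $\|u_s\|\geq R^{-o(1)}$ on a large set along a subsequence. A limit taken there gives a contradiction.

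\subsection{Growth at the boundary}
Let $\Psi$ be as in Theorem~\ref{thm:extension}. Replacing $\BB$ by a smaller ball tangent at $\mathrm p_0$, we may assume that $\Psi$ is holomorphic near $\overline\BB\setminus\{\mathrm p_0\}$. Let $\delta$ be the distance to $\partial\BB$. At each point $\mathrm p$ near $\mathrm p_0$, translate $z,w$ and multiply them by constants, bounded above and below in modulus, so that
\[
 \delta=\delta(\mathrm p)+\operatorname{Re}s+O(|s|^2+|t|^2).
\]
The hypothesis on the complex tangent line makes this possible.

\begin{lemma}\label{lem:growth}
As $\delta\to0$, we have $\log\|\Psi\|\leq\delta^{-o(1)}$ and $\|\lambda\|,\|\Phi\|\leq\delta^{-2-o(1)}$.
\end{lemma}

\begin{proof}
Suppose that the first bound fails. Define $r_n$ by $\max_{\delta\geq r_n}\log\|\Psi\|=2^n$, and put $d_n=r_n-r_{n+1}$. For some $k$, the sequence $2^{kn}d_n$ is unbounded. Keep only the indices where it exceeds all its earlier terms; for these, $d_{n-j}\leq2^{kj}d_n$.

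Take coordinates at a maximum point on $\delta=r_n$, restrict to $|t|<3d_n^{3/4}$, and put $\sigma=s/d_n$. The function $u_n=2^{-n}\log\|\Psi\|$ equals $1$ at the origin. Eventually it lies in $[0,2]$ on each compact subset of $\{\operatorname{Re}\sigma>-1\}$, and it is at most $2^{-j}$ on each compact subset of a half-plane $\{\operatorname{Re}\sigma>C_j\}$. Dilate with $\ell=2^{-n}d_n$. Small discs in the $\sigma$-plane then give sequences with $T$ comparable to $2^n$, and their limits are frozen if $R\to\infty$ slowly.

By Proposition~\ref{prop:slow} and (L2), the $\sigma$-gradient of $v_n=2^{-n}\log\max(\|\Phi\|,R)$ tends to zero in $L^1_{\rm loc}$. By Cauchy's estimates, $v_n\leq C2^{-j}+o(1)$ on $\{\operatorname{Re}\sigma>C_j\}$. So $v_n\to0$ in $L^1_{\rm loc}$, and hence locally uniformly. Now take $R\to\infty$ so slowly that $2^{-n}\log^+\|F\|\leq R^{-2}$ on a given compact set. Outside a negligible set we then have $\|F\|\leq1$ or $\|F_s/F\|\leq1/R$. By Lemma~\ref{lem:frozen}~a) and (L2), the $\sigma$-gradient of $u_n$ tends to zero in $L^1_{\rm loc}$. This is impossible, because the mean of $u_n$ is at least $1$ on a polydisc about the origin and at most $1/2$ on a translate of it.

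Now consider points with $\delta=r\to0$, and polydiscs of radii $cr$ and $r^{3/4}$ about them. After dilation they give a sequence with $R=r^{-1/5}$ and $T=r^{-o(1)}$. A quantity of weight $j$ is multiplied by $r^{j+o(1)}$. The bound for $\lambda$ follows from (L1) and Proposition~\ref{prop:lambda}.

Let $M(r)=\max_{\delta\geq r}\|\Phi\|$, and fix $\eps>0$. Apply the submean inequality to $\log\max(\|\Phi\|,r^{-2-\eps})$ at a maximum point, and translate the polydisc inward by $2r$. By Proposition~\ref{prop:slow} and (L2), the mean changes by an amount tending to zero. Thus $M(r)\leq(1+o(1))\max(M(2r),r^{-2-\eps})$, which gives the bound for $\Phi$.
\end{proof}

\subsection{The shape of a singularity}
From now on the coordinates are centred at $\mathrm p_0$. Put
\[
 W_\eta(r)=\{|s-r|\leq\eta r,\ |t|\leq r^{3/4-\eta}\},\qquad
 \ord x=\lim_{\eta\to0}\limsup_{r\to0}\frac{\log\sup_{W_\eta(r)}\|x\|}{\log(1/r)} .
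\]
For small $r$ and $r'>0$, adding $r'$ to $z$ or to $w$ maps $W_\eta(r)$ into $W_\eta(r+r')$. Integration therefore gives
\begin{equation}\label{eq:integrate}
 \ord x\leq\max(0,\ord x_w-1),
\end{equation}
and the same inequality holds with $x_z$.

Call a limit \emph{admissible} if it comes from polydiscs of radii $\eta_\nu r_\nu$ and $r_\nu^{3/4}$ centred in $W_{\eta_\nu}(r_\nu)$. Here $r_\nu,\eta_\nu\to0$, $\eta_\nu\geq1/\log(1/r_\nu)$, $R=r^{-1/5}$ and $T=r^{-o(1)}$. Write $|r|$ for the size of the sequence $r_\nu$. If $x\in\mathcal A$ has weight $j$, then
\begin{equation}\label{eq:dictionary}
 |x|\leq|r|^{j-\ord x}
\end{equation}
in every admissible limit. If $\ord x$ is finite, (L1) gives a limit with equality. In particular, $\ord x<j$ if and only if $x$ is small in all admissible limits. By Lemma~\ref{lem:growth}, $\lambda$ and $\Phi$ are bounded in all of them.

\begin{lemma}\label{lem:small}
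In every admissible limit, $q,\bar q,P,\bar P$ are small, and either $F$ is small or $F\sim\lambda$ is a unit. In the second case $a,b,\omega$ and their barred versions are small.
\end{lemma}

\begin{proof}
By \eqref{eq:transport}, $(q-\bar q)_w=\bar q_t-\lambda h_t/2$ is small in every admissible limit. By \eqref{eq:integrate}, so is $q-\bar q$.

Suppose that $\lambda h_z=2Fp$ is a unit in some admissible limit. Then $f$, $p$ and $a$ are units. By \eqref{eq:Q} and \eqref{eq:ineq}, $\omega,\bar\omega,b,\bar b$ are bounded. In the residue field $\bar a=a$ and $\bar\omega=\iota\omega$. Also $\bar b=\iota b$: this follows from \eqref{eq:C} if $\omega\neq0$, and from \eqref{eq:W} otherwise. By Lemma~\ref{lem:nil}, the residues satisfy \eqref{eq:ODE}--\eqref{eq:N2}, contrary to Proposition~\ref{prop:ODE}.

So $\ord(\lambda h_z)<3$. Using \eqref{eq:transport}, \eqref{eq:integrate} and $|\lambda_z|\leq|\lambda|$, we get in turn $\ord q<2$, $\ord S<3$ and $\ord P<4$. If $F$ is a unit, then $a$ and $p$ are small, $\omega$ is small by \eqref{eq:Q}, and $F\sim\lambda$ by \eqref{eq:P}. Finally $b^2=P/\lambda-a^2$.
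\end{proof}

We must make sure that $h$ is not lost in the limit. Fix $\eta$ so small that $\|P\|,\|\bar P\|\leq r^{-4}$ on $W_{3\eta}(r)$ for small $r$. Let $N(r)$ be the infimum of $-\log\|h\|$ on $\{|s-r|\leq\eta r,\ |t|\leq r^{3/4}\}$.

\begin{lemma}
We have $N(r)\leq r^{-o(1)}$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps\in(0,1/4)$ and $r_\nu\to0$ such that $r_\nu^\eps N(r_\nu)\to\infty$ and $N(2r_\nu)\leq2^{-\eps}N(r_\nu)$. Consider $u_\nu=\log\|h\|/N(r_\nu)$ as a function of $s/r_\nu$ and $t/r_\nu^{3/4}$. A subsequence converges in $L^1_{\rm loc}$, on the product of a sector with $\CC$, to a plurisubharmonic function $u\leq0$. By Liouville's theorem, $u$ is independent of the second variable.

Dilate with $\ell=r_\nu/N(r_\nu)$ and take $R=r_\nu^{-\eps/2}$. The limits are frozen, and $\lambda,\Phi,P,\bar P$ are small in them. Lemma~\ref{lem:frozen}~b) and (L2), applied to each truncation $\max(u_\nu,-k)$, show that $u$ is constant. By Hartogs' lemma, $N(2r_\nu)/N(r_\nu)\to1$, a contradiction.
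\end{proof}

By the submean inequality, for each $\eps>0$ the set where $\log\|h\|<-R^\eps$ is negligible in the admissible polydiscs. From now on we avoid these sets. Then $h\neq0$ in every admissible limit, and the statements about \eqref{eq:dictionary} remain valid.

\begin{lemma}\label{lem:hsmall}
In an admissible limit with $|F|<|\lambda|=1$, the following hold.

\emph{a)} The elements $\omega,\bar\omega$ are bounded.

\emph{b)} If $|a|>|f|$, then $|a^2+b^2|\geq|a|^2$.

\emph{c)} The elements $a,b,\bar a,\bar b$, $\omega-\bar\omega$ and $2g^2+\lambda$ are small.
\end{lemma}

\begin{proof}
a) Suppose $|\omega|>1$. By \eqref{eq:bigomega}, $\bar\omega,\bar a,\bar b,\bar p$ are small. If $a,b=o(\omega)$, then $\tr\K^2\sim-2\omega^2$, contrary to Lemma~\ref{lem:nil}. Otherwise $|a|=|b|\geq|\omega|$, since $P$ is small. Then \eqref{eq:C} and \eqref{eq:bigomega} give $|b\bar\omega|\leq|f|$. So $\Omega$ and $A$ are small, contrary to \eqref{eq:P}.

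b) Otherwise $a+ib=o(a)$ for a choice of $i$, and $\bar p+i\bar\omega$ is small by \eqref{eq:C}. But \eqref{eq:P} and \eqref{eq:W} give
\begin{equation}\label{eq:Riccati}
 (\bar p+i\bar\omega)_z+(p+i\omega)(\bar p+i\bar\omega)=\bar a(a+ib)+F-\lambda ,
\end{equation}
whose right side is then a unit.

c) By b), $a,b,\bar a,\bar b$ are small. The residue of $\K$ is then block diagonal, and both blocks are nilpotent.
\end{proof}

\emph{Assume from now on that $\Psi$ does not extend across $\mathrm p_0$.}

\begin{lemma}\label{lem:pole}
There is $h_0\in\{0,1\}$ such that $h\to h_0$ and $s^2\lambda\to-2/(1+h_0)$ on $W_\eta(r)$ as $r\to0$, for small $\eta$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:small} and \ref{lem:hsmall} and \eqref{eq:trace}, there are $\eta,\eps>0$ such that, on $W_\eta(r)$,
\begin{equation}\label{eq:approx}
 \|F(F-\lambda)\|\leq r^{-4+\eps},\qquad\|\lambda_s^2+2\lambda^2(\lambda+F)\|\leq r^{-6+\eps}.
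\end{equation}

Suppose $\ord\lambda<2$. Then $\ord F<2$ as well. Integrating \eqref{eq:system} as in \eqref{eq:integrate} and using Gronwall's inequality, we get $\|\Psi\|\leq C$ and $\|d\Psi\|\leq Cr^{-1+\eps'}$ on $W_\eta(r)$, for small $\eta$ and some $\eps'>0$. Consider \eqref{eq:system} with Cauchy data on $\{s=r,\ |t|<2r\}$. After dilation with $\ell=r$, the data are bounded and their first derivatives tend to zero. The right side is quadratic in $d\Psi$, so Picard iteration solves the problem on the bidisc $|z-r/2|,|w-r/2|<2r$. This extends $\Psi$ across $\mathrm p_0$, contrary to our assumption.

Hence there are points of $W_{\eta_\nu}(r_\nu)$, with $\eta_\nu\to0$, where $\|\lambda\|\geq r_\nu^{-2+o(1)}$. Wherever $\|\lambda\|\geq r^{-2+\eps/4}$, \eqref{eq:approx} shows that $h$ is close to some $h_0\in\{0,1\}$ and that $(\partial_s\lambda^{-1/2})^2$ is close to $-(1+h_0)/2$. So this lower bound persists when $s$ is increased from those points by real amounts. Letting $\nu\to\infty$, we obtain $\|\lambda\|^{-1/2}\leq2s$ for $t=0$ and small $s>0$. Integrating $\partial_s\lambda^{-1/2}$ gives the claim for $t=0$. Finally, Lemma~\ref{lem:growth} and Cauchy's estimate on $t$-discs of radius $c\sqrt r$ give $\|\lambda_t\|\leq r^{-5/2-o(1)}$. So the claim holds on all of $W_\eta(r)$.
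\end{proof}

Thus $\lambda$ is a unit in every admissible limit. In the residue field, $2g^2=-(1+h_0)\lambda$. So $\sigma=-1/g$ satisfies
\[
 \sigma'=1,\qquad \lambda=-\frac{2}{(1+h_0)\sigma^2}.
\]
Let $k$ be the field of constants of the residue field. Since $1/\sigma$ has no primitive in $k(\sigma)$, any primitive of it is transcendental over $k(\sigma)$. We denote such a primitive by $\log\sigma$. We now exclude both values of $h_0$.

\subsection{The case $h_0=0$}
Suppose first that $Q\neq0$ and $\ord F<0$. Then \eqref{eq:transport} and \eqref{eq:integrate} give $\ord q\leq0$, $\ord S\leq1$ and $\ord P\leq2$. In an admissible limit, $|F|<|Q|=|r|^2$ and $|P|\leq|Q|$. By \eqref{eq:Q}, $|q|=|Q|$. So $|a|^2=|Q^2/F|$ exceeds both $|F|$ and $|P|$, contrary to Lemma~\ref{lem:hsmall}~b).

In all other cases there is an admissible limit with $|F|\geq|Q|$. There $\alpha,\bar\alpha$ are bounded by \eqref{eq:Q}. We compute in the residue field, where $\bar\omega=\omega$. By \eqref{eq:Riccati}, $u_\pm=p\pm i\omega$ satisfy $u'+u^2=2/\sigma^2$. Thus $\sigma u=-1$, or $\sigma^3(\sigma u-2)/(\sigma u+1)$ is constant. Equivalently,
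\[
 u_\pm=\phi_\pm'/\phi_\pm,\qquad\phi_\pm=c_\pm\sigma^{-1}+d_\pm\sigma^2\neq0,\qquad c_\pm,d_\pm\in k .
\]

Suppose that $b/f$ is bounded, and put $y_\pm=\sigma^{-2}\phi_\pm(a\pm ib)/f$. Equations \eqref{eq:Cod} and \eqref{eq:C} become
\[
 y_\pm'=\phi_\pm'/\sigma^2,\qquad\sigma^2(y_+\phi_-'+y_-\phi_+')+2(\phi_+\phi_-)'=0 .
\]
So $y_\pm=\frac13c_\pm\sigma^{-3}+2d_\pm\log\sigma+\text{const}$. The coefficient of $\log\sigma$ in the second equation gives $d_+\phi_-'+d_-\phi_+'=0$, and hence $d_+=d_-=0$. The coefficient of $\sigma^{-3}$ is then $-\frac{14}3c_+c_-\neq0$, a contradiction.

So $b/f$, and likewise $\bar b/f$, is unbounded. Then $\rho b$ and $\rho\bar b$ are slow, and $\bar\omega=-(f/b)(\alpha\bar p+2p)$ is small. We may take $\phi_\pm=\phi=c\sigma^{-1}+d\sigma^2$. From $q_w=-Fp$ we get $(\alpha\phi^2/\sigma^2)'=-\phi\phi'/\sigma^2$. So $\chi=(\alpha+2)\phi'/\sigma^2$ satisfies
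\begin{equation}\label{eq:chi}
 \chi\phi^2=\bigl(\tfrac74c^2\sigma^{-4}+5cd\,\sigma^{-1}+d^2\sigma^2+\text{const}\bigr)\phi' .
\end{equation}
In particular $\chi\neq0$, $|\bar\omega|=|f/b|$, and $\bar\omega_z/\bar\omega$ has residue $\chi'/\chi$. Likewise $|\omega|=|f/\bar b|$. Assume $|\omega|\leq|\bar\omega|$, and let $\vartheta$ be the residue of $\omega/\bar\omega$. Since $a\bar b,\bar ab=o(\bar\omega)$, the difference and the sum of \eqref{eq:W} and its barred version show that $\chi(1-\vartheta)$ and $\chi(1+\vartheta)\phi^2$ are constant. Hence $\chi\phi^2\in k\phi^2+k$. This contradicts \eqref{eq:chi}: look at the term in $\sigma^{-6}$ if $c\neq0$, and at the term in $\sigma^3$ if $c=0$.

\subsection{The case $h_0=1$, $Q=0$}
Put $x=h-1$. By Lemmas~\ref{lem:small} and \ref{lem:pole} and \eqref{eq:Q}, the coefficients of the frame equations have modulus at most $C/r$ on $W_\eta(r)$. By \eqref{eq:Xi}, the frame components of $\Xi$ satisfy a homogeneous linear ODE in $w$ with such coefficients. Since $h$ is not constant, $\Xi$ does not vanish identically. Integrating from a fixed distance, we see that these components have norm at least $r^C|z|^n$ for some $C,n$. The same holds for $\bar\Xi$. So there is an admissible limit in which $\Xi,\bar\Xi\neq0$.

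In this limit $p,\bar p=O(x)$ and $\omega^2=-p^2-2xq/h$. Suppose $a=O(x)$. Then $x\neq0$, as $\Xi\neq0$, and $\omega=O(x)$. The barred version of \eqref{eq:C} gives $\bar p=o(x)$, and \eqref{eq:P} gives the contradiction $\lambda x=o(x)$. Thus $x=o(a)$, and likewise $x=o(\bar a)$.

It follows that $q,\bar q$ are slow and $A\neq0$. By \eqref{eq:P}, $x\neq0$. Also $\omega^2\sim-2xq$ and $\Omega=o(x)$. So \eqref{eq:P} reads $x_{zw}/2=\lambda x+A+o(x)$. The residues $\kappa$ of $x_z/x$ and $\mathsf a$ of $A/x$ therefore satisfy
\[
 \tfrac12(\kappa'+\kappa^2)=\mathsf a-\sigma^{-2},\qquad\mathsf a'=(2/\sigma-\kappa)\,\mathsf a .
\]
These equations exclude $\kappa=0$. Hence $b\bar\omega\sim-2fp$ has size $|x|$, and $\omega,a\bar\omega=o(b)$. So $\rho b$ is slow by \eqref{eq:Cod}. Squaring $\rho b\bar\omega\sim-2\rho fp$ shows that $\lambda^2x_z^2/x$ is slow. For $v=\sigma\kappa$, this means
\[
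 \sigma v'=3v-v^2/2 .
\]
The two previous equations now give $\mathsf a=(v+2)^2/(4\sigma^2)$ and $(v+2)(v-2)=0$. Neither $v=2$ nor $v=-2$ satisfies the last equation.

\subsection{The case $h_0=1$, $Q\neq0$}
Again put $x=h-1$. Let $\varrho=\max(0,\ord(\lambda x))$, so that $\varrho<2$. By \eqref{eq:transport} and \eqref{eq:integrate}, the elements $x,p,a,b^2$ and their barred versions have size at most $|r|^{2-\varrho}$ in every admissible limit. If $\varrho>0$, take a limit with $|x|=|r|^{2-\varrho}>|Q|$. Then \eqref{eq:Q} gives $\omega^2,\bar\omega^2=o(x)$, \eqref{eq:C} gives $p=o(x)$, and \eqref{eq:P} gives $x=o(x)$. So $\varrho=0$.

In any admissible limit, choose square roots with $\sqrt h\sim1$, $\sqrt Q\sim\omega$ and $\sqrt{\bar Q}\sim\bar\omega$. Let $\gamma=\sqrt Q\sqrt{\bar Q}$, a constant of size $|r|^2$. The elements $v=x/\gamma$ and $\beta=\rho b/\sqrt Q$ are bounded. Equations \eqref{eq:C} and \eqref{eq:Cod} read
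\begin{equation}\label{eq:vbeta}
 \lambda v_z=-\sqrt h\,\beta\,\frac{\bar\omega}{\sqrt{\bar Q}}-\frac{q\bar p}\gamma,\qquad
 \beta_w=\frac{\rho(f\omega-a\bar\omega)}{\sqrt Q}.
\end{equation}
Together with \eqref{eq:P}, they give $\lambda v'=-\beta$, $\beta'=\lambda=-\sigma^{-2}$ and $v''=2+2\lambda v$ in the residue field. The only solution is $v=\sigma^2/2$, $\beta=1/\sigma$. By \eqref{eq:transport}, $q/\gamma$ and $\bar q/\gamma$ have residue $\frac12\log\sigma$, up to constants. Put $E=A/\gamma$. Then $E=O(\gamma)$, and the residue of $E/\gamma$ is a polynomial in $\log\sigma$ with leading term $-\frac14\sigma^2\log^2\sigma$. We show that nothing can cancel this term.

Let $\mathcal E$ consist of the $y=O(\gamma)$ such that $y/\gamma$ has residue in $k(\sigma)+k(\sigma)\log\sigma$. It is stable under differentiation, and under multiplication by bounded elements with residue in $k(\sigma)$. Now let $\equiv$ denote congruence modulo $\mathcal E$. We have $x,p,a\equiv0$, and $\omega/\sqrt Q\equiv1$ by \eqref{eq:Q}.

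Put $\Gamma=2g$ and $\Sigma=\bar\Gamma_w-\bar\Gamma^2/2$. By \eqref{eq:G}, $(\bar\Gamma_z+2\lambda)/\gamma$ has residue $-1/2$. So $\Sigma_z/\gamma$ has residue $-1/\sigma$. This holds in every admissible limit. By Lemma~\ref{lem:pole}, \eqref{eq:dictionary} also applies to $\mathcal A[1/\lambda]$, so \eqref{eq:integrate} gives $\Sigma=O(\gamma)$. Hence $\Sigma\in\mathcal E$. From \eqref{eq:vbeta} and \eqref{eq:P} we now have
\[
 \Gamma_w\equiv-2\lambda,\quad\bar\Gamma_w\equiv\tfrac12\bar\Gamma^2,\quad
 v_{zw}+\bar\Gamma v_z\equiv v_{zw}+\Gamma v_w\equiv-1,\quad v_{zw}\equiv2+2E+2\lambda v .
\]
Let $\theta=-(2/\bar\Gamma)\partial_w$, which induces $\sigma\,d/d\sigma$ on residues, so that $\theta E\equiv2E$. The elements
\[
 y=-\bar\Gamma v_z-2,\qquad\zeta=1+\frac{\Gamma\bar\Gamma}{4\lambda}
\]
are small, and the relations above give $\theta y\equiv y$ and $\theta\zeta\equiv\zeta$. Applying $\theta$ to $y\equiv1+2E+2\lambda v$, we obtain $(2+y)/(1-\zeta)\equiv2-3y+8E$, that is,
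\[
 4y+2\zeta-3y\zeta\equiv8E .
\]
Since $y,\zeta$ are small, $(\theta-2)(y\zeta)=o(\gamma)$. Applying $\theta-1$ to the last congruence gives $-3y\zeta\equiv8E$. So $y\zeta=O(\gamma)$, and the residue of $y\zeta/\gamma$ is a constant multiple of $\sigma^2$. Therefore $E\in\mathcal E$, which is false.

Every case has led to a contradiction, and Theorem~\ref{thm:extension} is proved.\qed

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:invariant}}\label{sec:proof}

\begin{proposition}\label{prop:entire}
Let $\Psi$ be a holomorphic solution on $\CC^2$ with $\lambda(0)\neq0$ and with constant $Q,\bar Q$. Suppose that $q,S,P$ and their barred versions are bounded on the real plane $w=\bar z$, or on the line $w=-z$. Then $h$ is constant.
\end{proposition}

\begin{proof}
Suppose not. Let $D(\varrho)$ be the bidisc of radius $\varrho$, and let $T(\varrho)$ be the logarithm of the maximum of $\varrho$, $\|\lambda\|$ and $\|h\|$ on it. By Borel's growth lemma there are $\varrho\to\infty$ with $T((1+4\eta)\varrho)\leq2T$, where $T=T(\varrho)$ and $\eta=1/\log^2T$.

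Let $x$ be a non-zero function in the differential ring generated over $\Q$ by $\lambda,h,q,\bar q,P,\bar P,Q,\bar Q$. By \eqref{eq:transport} and Cauchy's estimates, $\log\|x\|\leq CT$ on $D((1+3\eta)\varrho)$. Since $x$ is non-zero at some fixed point, the mean of $\|dx/x\|$ on $D((1+2\eta)\varrho)$ is at most $\eta^{-C}T/\varrho$. So, with $\ell=\varrho/T^3$, we have $\ell\|dx\|\leq\|x\|$ outside a set of relative measure $T^{-3/2}$.

Choose points where each of these countably many inequalities eventually holds and no such $x$ vanishes. Evaluation along an ultrafilter defines a valuation on the fraction field, whose bounded elements are those with bounded values. Adjoin a constant $\ell$, of the size of the sequence $\varrho/T^3$, by a Gauss extension. Proposition~\ref{prop:large} applies to the derivations $\ell\partial_z,\ell\partial_w$. Its case a) is excluded, since $dh\neq0$. Hence $\ell^2\lambda$ and $\ell^4\lambda^2h$ are bounded.

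If one of these two functions had modulus greater than $T$ somewhere in $D((1+\eta)\varrho)$, the submean inequality would give modulus greater than $T/2$ on a set of relative measure at least $c\eta^4/T$. We could choose our points in that set, a contradiction. So $\|\lambda\|,\|\lambda^2h\|\leq T^{13}$ on $D((1+\eta)\varrho)$ for large $\varrho$ in our sequence. As $\lambda(0)\neq0$, the mean of $\log^+\|h\|$ on this bidisc is $O(\log T)$. By the submean inequality, $\log\|h\|\leq C\log^9T$ on $D(\varrho)$. Also $\ell^2\|\lambda(0)\|\leq T$ gives $\log\varrho\leq C\log T$. Altogether $T\leq C\log^9T$, which is impossible as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~3.1]{BO}, it suffices to show that $h$ is constant. Suppose not. Passing to the orientable double cover, we may assume that $M$ is conformally a torus or the Riemann sphere.

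On a torus, lift to a flat coordinate $z\in\CC$. Then $Q$ and $\bar Q$ are conjugate constants. The solution extends holomorphically to a tube $\{|z-\bar w|<\varrho\}$, where the bar now denotes complex conjugation. Theorem~\ref{thm:extension} applies to an inner tangent ball at every boundary point. The tube is convex and its boundary is compact modulo periods, so the local extensions fit together on a larger tube. Hence the solution is entire, contrary to Proposition~\ref{prop:entire}.

On the sphere, $Q=\bar Q=0$ in every conformal chart. The solution extends to a neighbourhood of the diagonal in $M\times\overline M$. Let $d$ be the distance function of a round metric of curvature one in the conformal class. For $0<\varrho<\pi$, the compact hypersurface $\{d=\varrho\}$ is smooth, and both partial differentials of $d$ are non-zero on it. As before, the solution extends to $\{d<\pi\}$. In suitable local coordinates the remaining set $\{d=\pi\}$ is the real plane $w=\bar z$. It does not locally disconnect, and each of its points lies on the boundary of a ball contained in $\{\operatorname{Re}(z-w)>0\}$. So Theorem~\ref{thm:extension} extends the solution across it too. Then $X$ is holomorphic on the compact manifold $M\times\overline M$, and hence constant, a contradiction.
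\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Suppose that $h$ is not constant. By analyticity, it is not constant on any open set. Let the Killing field be given by $\mathsf K\in\mathfrak{so}(5)$. Near a point where it does not vanish, choose an isothermal coordinate in which its flow is translation in the imaginary direction. Then $\Psi=e^{-it\mathsf K}\Psi_0(s)$, and all the scalar invariants depend only on $s$. In particular, $Q$ and $\bar Q$ are conjugate constants.

If $\Psi_0$ is holomorphic for $|s|<\varrho$, Theorem~\ref{thm:extension} applies at every point with $|s|=\varrho$. So $\Psi_0$ is entire, contrary to Proposition~\ref{prop:entire}. Thus $h$ is constant, and \cite[Theorem~3.1]{BO} completes the proof.
\end{proof}

\end{document}
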